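\documentclass[aps,pre,10pt,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vr}{{\bf r}}
\newcommand{\vj}{{\bf j}}
\newcommand{\vq}{{\bf q}}
\newcommand{\ve}{{\bf e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bN}{\bar N}
\newcommand{\brho}{\bar\rho}
\newcommand{\sx}{s_{\rm ex}}
\newcommand{\hG}{h_{\rm G}}
\newcommand{\pG}{\psi_{\rm G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Entropy bounds from correlation functions beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functional of Sorkin, Ricouvier, Diamant, and Ariel estimates the entropy of a particle system from the pair correlations of arbitrary degrees of freedom, within a Gaussian approximation. We remove the approximation. Multiplied by an explicit factor, which is fixed by a single triplet average, the functional becomes a rigorous upper bound at any density, in or out of equilibrium. The factor is the best possible. We extend this result to a decreasing sequence of bounds, obtained by linear algebra from correlation functions of finite order, and prove that the sequence converges to the exact entropy, also in the thermodynamic limit. For nearly jammed disks with continuously distributed radii, we obtain a bound from pair correlations alone. If a disk has on average $z$ neighbors within a gap $\delta$, the entropy per disk is at most $(z/2)\ln\delta$ plus a constant, and the coefficient is optimal. The information shared by positions and sizes diverges as $\delta\to0$.
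\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The entropy of a driven or jammed material cannot be found by calorimetry, but it remains defined by the statistics of the configurations. Let $P_N(X)$ be the probability density of finding $N$ indistinguishable particles in the states $X=(x_1,\ldots,x_N)$. Then
\begin{equation}
 S=-\sum_N\int dX\,P_N(X)\ln[N!\,P_N(X)].
 \label{eq:S}
\end{equation}
No experiment resolves $P_N$. Estimators based on compression or neural networks work with sampled configurations instead~\cite{Martiniani,Nir}. Another route uses correlation functions (CFs), which are easy to measure and can be assigned to particular degrees of freedom (DOFs).

Sorkin \textit{et al.}~\cite{Sorkin}, extending Ref.~\cite{Ariel}, maximized the entropy at a given matrix $\cC(\vq)$ of pair CFs of arbitrary DOFs. For the excess entropy per particle they obtained the approximate upper bound
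\begin{equation}
 \hG=\frac{1}{2\bN}\sum_{\vq\neq0}\tr\left[\ln\cC(\vq)+\cI-\cC(\vq)\right],
 \label{eq:hGq}
\end{equation}
where $\bN$ is the mean number of particles and $\cI$ the unit matrix. Applying it to jammed emulsions, they found a dominant contribution from correlations between droplet positions and sizes. They pointed out two restrictions: Eq.~\eqref{eq:hGq} rests on a Gaussian approximation, and a tight bound may need higher-order correlations. The functional has since been applied to active matter~\cite{Active} and extended to quantum systems~\cite{Meir}, and a recent survey still gives it as the general formula~\cite{Perspective}. The older multiparticle expansion~\cite{Nettleton,Baranyai} does include higher-order CFs, but its truncations are not bounds. An exact entropy functional of the pair distribution exists for equilibrium fluids~\cite{Schmidt}, but is not known explicitly.

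Our aim is to lift both restrictions. We proceed in three steps. (a) We find the optimal factor, determined by one triplet average, which turns Eq.~\eqref{eq:hGq} into a true bound. (b) We include CFs of any order and prove that the resulting bounds converge to the exact entropy. (c) For jammed disks, whose correlations are far from Gaussian, we derive bounds with the correct divergence at jamming.

Steps (a) and (b) use two known tools. The first writes a relative entropy as an integral over random dilutions of the system. Such representations are familiar for Poisson variables and processes~\cite{Wu,Atar,Klartag} and for lattice systems~\cite{Austin}. The second bounds a relative entropy by first and second moments. It is due to Nishiyama and Sason~\cite{Nishiyama} in the scalar case and to Bach~\cite{Bach} in the matrix form that we need. What we add is their combination into extensive bounds in terms of CFs, the exact link to Eq.~\eqref{eq:hGq}, and the optimality and convergence statements. Step (c) is a quantitative counterpart of the result of Connelly, Gortler, and Theran~\cite{CGT} that contacts between disks of variable radii are independent constraints. It adapts a determinant expansion that Pak, following Trushkina, used for convex polyhedra~\cite{Pak}. The description of a planar liquid by the bonds of a triangulation goes back to Collins~\cite{Collins}.

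Section~\ref{sec_gen} states the general bounds, Sec.~\ref{sec_disks} treats jammed disks, and Sec.~\ref{sec_disc} discusses uses and limitations. The proofs for steps (a), (b), and (c) are given in Appendixes~\ref{app_central}, \ref{app_conv}, and~\ref{app_disks}.

\section{General formalism}
\label{sec_gen}

The state of a particle, $x=(\vr,\vj)$, consists of its position in a bounded region of $d$-dimensional space and any further DOFs $\vj$, such as orientation, velocity, size, or species. Integrals over $x$ include sums over discrete DOFs. We assume only that the densities $P_N$ exist, that $\bN>0$, and that $\av{e^{aN}}<\infty$ for some $a>0$. The last condition is automatic for fixed $N$ or for particles with a hard core.

Let $\bN\mu(x)$ be the one-body density. Our reference is the grand-canonical ideal gas $\Pi$ with the same one-body density, whose entropy is $S^{\rm id}=\bN[1-\int dx\,\mu\ln(\bN\mu)]$. The excess entropy per particle is
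\begin{equation}
 \sx=\frac{S-S^{\rm id}}{\bN}=-\frac{D(P\|\Pi)}{\bN},
 \label{eq:sex}
\end{equation}
where $D$ is the relative entropy; the last expression serves as the definition if $S^{\rm id}$ diverges. A nonuniform profile is thus accounted for exactly, through $S^{\rm id}$. For fixed $N$, using the canonical ideal gas instead would raise $\sx$ by at most $(1+\frac12\ln N)/N$.

Choose a finite column vector $g(x)$ of real functions, and define
\begin{equation}
 \cA=\int dx\,\mu\,gg^T,\qquad
 \cC=\frac{1}{\bN}\,\cA^{-1}\,{\rm Cov}\Big[\sum_n g(x_n)\Big],\qquad
 \hG=\frac{1}{2\bN}\tr\left[\ln\cC+\cI-\cC\right].
 \label{eq:hG}
\end{equation}
We take $\cA$ and $\cC$ to be finite and invertible, with $\cC\neq\cI$, so that $\hG<0$. In a homogeneous periodic system, let $g$ list the real and imaginary parts of $e^{-i\vq\cdot\vr}f(\vj)$, with $f$ real and one $\vq$ from each measured pair $\pm\vq$. Equation~\eqref{eq:hG} then reduces to Eq.~\eqref{eq:hGq}.\footnote{When $N$ fluctuates, we normalize by $\bN$, whereas Ref.~\cite{Sorkin} divides by $N$ inside the average.}

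We now compare the surroundings of a real particle with those of an independently placed probe. Let $X_t$ be the configuration obtained from $X$ by keeping each particle independently with probability $t$. For a function $F(t,x,\eta)$ of $t$, a particle state $x$, and a set of particles $\eta$, define
\begin{subequations}
\label{eq:avs}
\begin{align}
 \av{F}_0&=\int_0^1dt\int dx\,\mu(x)\,\big\langle F(t,x,X_t)\big\rangle,\\
 \av{F}_1&=\frac1{\bN}\int_0^1dt\,\Big\langle\sum_nF\big(t,x_n,(X\setminus x_n)_t\big)\Big\rangle.
\end{align}
\end{subequations}
Both averages are normalized. With $\cK=\cC-\cI$, we introduce
\begin{equation}
 c_t(x,y)=\frac{1}{\bN}\,g^T(x)\,\cK(\cI+t\cK)^{-1}\cA^{-1}g(y),\qquad
 \pG(t,x,\eta)=\sum_{y\in\eta}c_t(x,y)-t\,\bar c_t(x),
 \label{eq:psiG}
\end{equation}
where $\bar c_t(x)=\bN\int dy\,\mu(y)c_t(x,y)$. The kernel $c_t$ is the direct correlation function of the diluted system within the measured modes. The one additional number that we need is $\kappa=\av{\pG^2}_1/\av{\pG^2}_0$. The average over dilutions can be done explicitly, giving
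\begin{equation}
 \kappa=\frac{1}{2|\hG|\bN}\int_0^1dt\,\bigg\langle\sum_n\bigg[t^2\Big(\sum_{m\neq n}c_t(x_n,x_m)-\bar c_t(x_n)\Big)^2+t(1-t)\sum_{m\neq n}c_t(x_n,x_m)^2\bigg]\bigg\rangle.
 \label{eq:kappa}
\end{equation}
This is a triplet average, which we assume finite. Evaluating it from snapshots requires only sums over pairs.

Our central result is the inequality
\begin{equation}
 \sx\le\Theta(\kappa)\,\hG,\qquad
 \Theta(\kappa)=\frac{2(\kappa\ln\kappa-\kappa+1)}{(\kappa-1)^2}.
 \label{eq:central}
\end{equation}
It holds without approximation for any DOFs, density, and system size. The function $\Theta$ decreases from $\Theta(0)=2$, through $\Theta(1)=1$, to zero at large $\kappa$. Three further statements are proved with it in Appendix~\ref{app_central}.

(a) If $\kappa\le1$, the Gaussian functional is a valid bound, and Eq.~\eqref{eq:central} strengthens it by a factor of up to two.

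(b) The factor is optimal. For every $\gamma\ge0$, $\gamma\neq1$, there are states of arbitrarily large size with $\kappa\to\gamma$ and $\sx/\hG\to\Theta(\gamma)$. Hence no continuous function that exceeds $\Theta$ anywhere can replace it. These states also show that $\hG$ alone can overstate the entropy loss by an arbitrarily large factor.

(c) Suppose that adding a particle never multiplies the ratio $P/\Pi$ by more than $\Lambda$. Then $\kappa\le\Lambda$, and $\sx\le\Theta(\Lambda)\hG$ needs no triplet data. For a uniform grand-canonical fluid of identical particles with repulsive central interactions, $\Lambda$ is the ratio of activity to density.

Equation~\eqref{eq:central} is the simplest member of a family. Let $\psi$ be any finite vector of real functions of $(t,x,\eta)$, square integrable under both averages. Put
\begin{equation}
 b=\av{\psi}_1-\av{\psi}_0,\qquad \cM_0=\av{\psi\psi^T}_0,\qquad \cM_1=\av{\psi\psi^T}_1,
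\end{equation}
dropping linearly dependent components so that $\cM_0$ is invertible. Then
\begin{equation}
 \sx\le h[\psi]\equiv-\tfrac12\,b^T\,\Theta\big(\cM_0^{-1}\cM_1\big)\,\cM_0^{-1}\,b .
 \label{eq:matrix}
\end{equation}
Computing $h[\psi]$ takes one matrix diagonalization, and adding components to $\psi$ can only lower it.

We say that a function has degree $k$ if it is a sum over groups of at most $k$ particles,
\begin{equation}
 F(t,x,\eta)=\sum_{\xi\subseteq\eta,\ |\xi|\le k}u(t,x,\xi),
 \label{eq:degree}
\end{equation}
with bounded $u$. If the components of $\psi$ have degree $k$, then $h[\psi]$ involves only CFs of at most $2k+1$ particles. Let $h_k$ be the infimum of $h[\psi]$ over all such vectors. For bounded $g$ we have $h_1\le\Theta(\kappa)\hG$. Appendix~\ref{app_conv} proves that
\begin{equation}
 0\ge h_1\ge h_2\ge\cdots\ge\sx,\qquad \lim_{k\to\infty}h_k=\sx .
 \label{eq:conv}
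\end{equation}

The convergence survives the thermodynamic limit. Consider any translation-invariant state whose restrictions to cubes of side $L$ satisfy our assumptions. Then
\begin{equation}
 \lim_{k\to\infty}\lim_{L\to\infty}h_k(L)=\lim_{L\to\infty}\sx(L).
 \label{eq:thermo}
\end{equation}
Neither equilibrium nor decay of correlations is required.

At equilibrium we also obtain a rate. Take a grand-canonical system in a cube, with mean density $\brho$ and activity $\zeta$ (the prior distribution of $\vj$ being normalized). Let the pair potential be bounded below, infinite at distances below $\sigma$, and zero beyond $r_0$. It may depend on all the DOFs. Because of the hard core, the attractive energies of one particle sum to at most some finite $Bk_{\rm B}T$ in magnitude. Then
\begin{equation}
 0\le h_k-\sx\le 8d^{3/2}(1+B)e^B\,\frac{\zeta\,r_0}{\brho\,\sigma}\;k^{-1/d}
 \label{eq:rate}
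\end{equation}
for every system size and every activity, including at phase transitions.

These results also separate the contributions of different DOFs. If $\psi$ is allowed to depend on positions only, Eq.~\eqref{eq:conv} applies to the positional marginal and yields its exact excess entropy. Admitting one more DOF changes $h_k$ by a nonpositive amount. When the entropies are finite, this amount converges to the exact change in excess entropy due to that DOF.

\section{Application to jammed mixtures}
\label{sec_disks}

Near jamming, the pair CF has a tall, narrow peak at contact. The example of Appendix~\ref{app_central} shows that $\hG$ is unreliable for such peaks. For disks, however, planar geometry can take the place of the triplet average.

We consider a fixed number $N$ of disks. As in the analysis of emulsions in Ref.~\cite{Sorkin}, the DOFs are the centers $\vr_n$ and the sizes. Here the radii $R_n$ are continuous variables, so that $S$ is computed with the measure $\prod_nd\vr_n\,dR_n$. This covers bidisperse mixtures whose two size peaks have a finite width, like those of Ref.~\cite{Ricouvier}. The gap between two disks is
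\begin{equation}
 \Delta_{nm}=|\vr_n-\vr_m|-R_n-R_m .
\end{equation}

Our first bound has an explicit constant and allows overlaps. Enclose the system in a fixed triangle, regard its corners as pinned disks of zero radius, and form the Delaunay triangulation. It has $3N$ interior edges. Let $w(\Delta)$ be the probability density of the gap on one of these edges, chosen at random. For each disk, let
\begin{equation}
 \tau_n=\min\ \tfrac12\,|\ve-\ve'|\,|\ve'-\ve''|\,|\ve''-\ve|,
 \label{eq:tau}
\end{equation}
where $\ve,\ve',\ve''$ are the unit vectors along any three distinct edges leaving $\vr_n$. Whenever the averages converge,
\begin{equation}
 \frac SN\le\ln\frac{256}{27}-3\int d\Delta\,w\ln w-\frac1N\Big\langle\sum_n\ln\tau_n\Big\rangle .
 \label{eq:delaunay}
\end{equation}
The input is one histogram and one average over bond angles. For a regular sixfold environment, $\tau_n=\sqrt3/2$.

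For hard disks the angles can be eliminated. Let the disks be nonoverlapping, with radii $1\le R_n\le R_+$ and centers in a square of side $L\ge1$, and put $\brho=N/L^2$. (Droplets with a small bounded overlap are included by subtracting a constant from all radii and rescaling.) Let $N\nu(\Delta)d\Delta$ be the mean number of pairs whose gap lies in $d\Delta$. This function is a marginal of the pair CF of positions and sizes. Then
\begin{equation}
 \frac SN\le-\int_0^{1/2}d\Delta\,\nu\ln\nu-\ln\brho+c_0,
 \label{eq:pair}
\end{equation}
where $c_0$ depends only on $R_+$. For $\delta\le1/2$, let $z=2\int_0^\delta\nu\,d\Delta$ be the mean number of neighbors within a gap $\delta$. Jensen's inequality on $[0,\delta]$, together with $-y\ln y\le1/e$, turns Eq.~\eqref{eq:pair} into
\begin{equation}
 \frac SN\le\frac z2\ln\delta-\ln\brho+c_0+1 .
 \label{eq:jam}
\end{equation}
For $R_+>1$, the coefficient $z/2$ is optimal over the whole possible range, $0\le z\le6$.

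At the isostatic value $z=4$, Eq.~\eqref{eq:jam} has the form of the equilibrium free-volume law~\cite{Salsburg}, but it holds for every preparation protocol. It is essential that sizes count as DOFs. A triangular crystal of identical disks has $z=6$ and a positional entropy of $2\ln\delta+O(1)$ per disk, so the analogous inequality at frozen, equal radii is false.

We can also bound the position--size contribution itself. Let the radii be drawn independently from a density of entropy $s_R$, and then be packed by any protocol that ignores the labels. Join disks whose gap is at most $\delta$, and let $N_{\rm cl}$ be the number of resulting clusters. The mutual information $I$ between all positions and all radii obeys
\begin{equation}
 \frac IN\ge f\ln\frac1\delta+s_R-c_1,\qquad f=1-\frac{\av{N_{\rm cl}}}{N}\ge\frac z6,
 \label{eq:info}
\end{equation}
where $c_1$ depends only on $R_+$. For a connected backbone with isolated rattlers, $f$ is the backbone fraction, up to $1/N$. Thus the position--size contribution, which Ref.~\cite{Sorkin} found to be large, must diverge as hard disks approach jamming. Equations~\eqref{eq:delaunay}, \eqref{eq:pair}, and~\eqref{eq:info}, and the optimality of Eq.~\eqref{eq:jam}, are proved in Appendix~\ref{app_disks}.

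\section{Discussion}
\label{sec_disc}

The derivation shows what the Gaussian functional leaves out. The exact excess entropy measures how well the diluted surroundings of a point predict the presence of a particle there [Eq.~\eqref{eq:identity}]. The functional $\hG$ follows from two replacements: the best predictor by a linear one, and the logarithmic cost of the prediction by a quadratic one. Equation~\eqref{eq:central} restores a valid inequality after the second replacement, and Eq.~\eqref{eq:conv} removes the first.

The advantages of the approach of Ref.~\cite{Sorkin} are retained. The DOFs are arbitrary, phase space is not discretized, and open or inhomogeneous systems are included. Any existing analysis based on $\hG$ can be converted into a bound by evaluating $\kappa$ on the same snapshots.

Several limitations remain. (a) The inequalities concern exact ensemble averages. We have not analyzed sampling errors or applied the bounds to data. (b) Out of equilibrium we prove convergence without a rate, and the equilibrium rate in Eq.~\eqref{eq:rate} is slow, with a large prefactor at high density. (c) The bounds of Sec.~\ref{sec_disks} are restricted to two dimensions and to continuous radii. The constants $c_0$ and $c_1$ supplied by our proofs are large, so Eqs.~\eqref{eq:pair}--\eqref{eq:info} describe the divergence at jamming. Equation~\eqref{eq:delaunay} is the form suited to measurements.

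\appendix

\section{Derivation of the central result}
\label{app_central}

We first derive an exact expression for $\sx$. We then bound it by moments, specialize to $\pG$, and show optimality.

\subsection{Exact representation}

Let $p=P/\Pi$, and let $\E_t$ denote the average in the ideal gas of one-body density $t\bN\mu$. We use two standard properties of the ideal gas~\cite{Last}. Dilution splits it into independent ideal gases of kept and removed particles. It also satisfies the Mecke equation, $\E_1\sum_nF(x_n,X\setminus x_n)=\bN\int dx\,\mu(x)\,\E_1F(x,X)$. Define
\begin{equation}
 p_t(\eta)=\E_{1-t}\,p(\eta\cup\cdot\,),\qquad p_t^x(\eta)=p_t(\eta\cup x).
\end{equation}
The two properties give
\begin{equation}
 \av F_0=\int_0^1dt\int dx\,\mu\,\E_t[p_tF],\qquad
 \av F_1=\int_0^1dt\int dx\,\mu\,\E_t[p_t^xF].
 \label{eq:dens}
\end{equation}
For $t<1$, $p_t(\eta)=0$ forces $p_t^x(\eta)=0$ for almost every $x$. Hence $\av F_1=\av{\lambda F}_0$, with $\lambda=p_t^x/p_t$. We claim that
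\begin{equation}
 \sx=-\av{\varphi(\lambda)}_0,\qquad \varphi(v)=v\ln v-v+1.
 \label{eq:identity}
\end{equation}

To prove this, define $\varphi_n$ by $\varphi_n(1)=\varphi_n'(1)=0$, with $\varphi_n''(v)=1/v$ on $[1/n,n]$ and zero elsewhere. Put
\begin{equation}
 \Phi_n(v,v')=\varphi_n(v')-\varphi_n(v)-\varphi_n'(v)(v'-v)=\int_v^{v'}dy\,(v'-y)\varphi_n''(y).
\end{equation}
Since $|\varphi_n'|\le\ln n$, we have $0\le\Phi_n\le2(v+v')\ln n$. As $n\to\infty$, $\varphi_n$ increases to $\varphi$ and $\Phi_n$ increases to $v\varphi(v'/v)$.

For bounded $F(\eta)$, termwise differentiation of the grand-canonical series gives
\begin{equation}
 \frac{d}{dt}\E_tF=\bN\int dx\,\mu\,\E_t[F(\eta\cup x)-F(\eta)].
\end{equation}
Suppose first that $p\ge0$ is bounded but not necessarily normalized. Then $\partial_tp_t=-\bN\int dx\,\mu\,(p_t^x-p_t)$. Differentiating $\E_t\varphi_n(p_t)$ and integrating over $t$, we obtain
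\begin{equation}
 \E_1\varphi_n(p)-\varphi_n(\E_1p)=\bN\int_0^1dt\int dx\,\mu\,\E_t\Phi_n(p_t,p_t^x).
\end{equation}
For a general $p$, apply this to $\min(p,M)$ and let $M\to\infty$. Dominated convergence applies, because $p_t$ and $p_t^x$ are integrable by Eq.~\eqref{eq:dens}. Finally let $n\to\infty$, by monotone convergence. The left side tends to $D(P\|\Pi)$ and the right side to $\bN\av{\varphi(\lambda)}_0$. This proves Eq.~\eqref{eq:identity}.

\subsection{Moment bound}

This step follows Refs.~\cite{Nishiyama,Bach}. Taylor's formula for $\varphi$ about $1$ reads
\begin{equation}
 \varphi(v)=\tfrac12(v-1)^2\,\Theta(v),\qquad
 \Theta(v)=2\int_0^1\frac{(1-\alpha)\,d\alpha}{1-\alpha+\alpha v}.
 \label{eq:taylor}
\end{equation}
For $0<\alpha<1$, let $\av\cdot_\alpha=(1-\alpha)\av\cdot_0+\alpha\av\cdot_1$, and define the bounded function $\chi_\alpha=(\lambda-1)/(1-\alpha+\alpha\lambda)$. Equations~\eqref{eq:identity} and~\eqref{eq:taylor} give
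\begin{equation}
 -\sx=\int_0^1d\alpha\,(1-\alpha)\av{\chi_\alpha^2}_\alpha .
 \label{eq:chi}
\end{equation}
Now $\av{\psi\chi_\alpha}_\alpha=\av{\psi(\lambda-1)}_0=b$. Let $\chi_\alpha^\psi$ be the orthogonal projection of $\chi_\alpha$ on the span of the components of $\psi$, with respect to $\av\cdot_\alpha$. Its squared norm is $b^T[(1-\alpha)\cM_0+\alpha\cM_1]^{-1}b$. By Eq.~\eqref{eq:taylor},
\begin{equation}
 -h[\psi]=\int_0^1d\alpha\,(1-\alpha)\av{(\chi_\alpha^\psi)^2}_\alpha .
 \label{eq:proj}
\end{equation}
A projection does not increase the norm, and enlarging the span does not decrease the norm of the projection. This proves Eq.~\eqref{eq:matrix} and its monotonicity.

\subsection{Connection to the Gaussian functional}

Replacing $g$ by $\cA^{-1/2}g$ changes neither $\hG$ nor $c_t$. We may therefore assume that $\cA=\cI$ and that $\cK$ is symmetric. Let $\phi=\sum_{y\in\eta}g(y)-t\bN\bar g$, where $\bar g=\int dx\,\mu\,g$.

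At fixed $t$, under $\av\cdot_0$, the field $\phi$ is independent of $x$ and has zero mean. Its covariance is $\bN[t^2\cC+t(1-t)\cI]=\bN t(\cI+t\cK)$. Under $\av\cdot_1$, the mean of $\phi\,g^T(x)$ at fixed $t$ is
\begin{equation}
 \frac t{\bN}\Big[\Big\langle\sum_{m\neq n}g(x_m)g^T(x_n)\Big\rangle-\bN^2\bar g\bar g^T\Big]=t\cK .
\end{equation}
Since $\pG=\bN^{-1}g^T(x)\cK(\cI+t\cK)^{-1}\phi$, it follows that $\av{\pG}_0=0$ and
\begin{equation}
 \av{\pG}_1=\av{\pG^2}_0=\frac1{\bN}\int_0^1dt\;\tr\big[t\cK^2(\cI+t\cK)^{-1}\big]
 =\frac1{\bN}\tr\big[\cK-\ln(\cI+\cK)\big]=2|\hG| .
\end{equation}
For the single function $\pG$ we thus have $b=\cM_0=2|\hG|$ and $\cM_1=\kappa\cM_0$, and Eq.~\eqref{eq:matrix} becomes Eq.~\eqref{eq:central}. The two terms in Eq.~\eqref{eq:kappa} are the squared mean and the variance of $\pG$ over dilutions of a given configuration.

If $p(X\cup x)\le\Lambda p(X)$ for all $X$ and $x$, then $\lambda\le\Lambda$, and therefore $\kappa=\av{\lambda\pG^2}_0/\av{\pG^2}_0\le\Lambda$. The function $\Theta$ is decreasing by Eq.~\eqref{eq:taylor}, so statements (a) and (c) of Sec.~\ref{sec_gen} follow.

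\subsection{Optimality}

Fix $\gamma\ge0$, $\gamma\neq1$, and a small $\epsilon$. Divide space into any number of equal, independent cells. Each cell holds $0$, $1$, or $2$ uniformly placed particles, with probabilities
\begin{equation}
 1-\epsilon+\gamma\epsilon^2/2,\qquad \epsilon-\gamma\epsilon^2,\qquad \gamma\epsilon^2/2 .
\end{equation}
The mean occupancy is $\epsilon$, and the pair distribution function equals $\gamma$ within a cell. Let $g$ list the indicator functions of the cells. Then $\cK=(\gamma-1)\epsilon\,\cI$, so that $\hG=-\epsilon(\gamma-1)^2/4+O(\epsilon^2)$.

The ratios of the three probabilities to their Poisson values are $1+O(\epsilon^2)$, $1+O(\epsilon)$, and $\gamma e^\epsilon$. Higher occupancies have Poisson probability $O(\epsilon^3)$. The relative entropy per cell is the Poisson average of $\varphi$ of this ratio, which gives $\sx=-\epsilon\varphi(\gamma)/2+O(\epsilon^2)$.

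Finally, $\pG=(\gamma-1)(n-t\epsilon)/[1+t(\gamma-1)\epsilon]$, where $n$ counts the particles of $\eta$ in the cell of $x$. A real particle has a retained cell mate with probability $t\gamma\epsilon$, so $\av{\pG^2}_1=\epsilon\gamma(\gamma-1)^2/2+O(\epsilon^2)$. As $\epsilon\to0$, we obtain $\kappa\to\gamma$ and $\sx/\hG\to\Theta(\gamma)$. This is statement (b).

\section{Convergence to the exact entropy}
\label{app_conv}

\subsection{Finite systems}

We show that functions of finite degree are dense in the Hilbert space with squared norm $\av{F^2}_0+\av{F^2}_1$. It suffices to approximate a bounded $F$ that vanishes unless $|\eta|=n$. Put $\tilde F=\sum_{\xi\subseteq\eta,\,|\xi|=n}F(t,x,\xi)$. Then $F=\tilde F\,\delta_{|\eta|,n}$ and $|\tilde F|\le\binom{|\eta|}{n}\sup|F|$.

The measure that gives the integer $j$ the weight $\binom jn^2\av{\delta_{|\eta|,j}}_{1/2}$ has an exponential moment, because $\av{e^{aN}}<\infty$. Polynomials are dense in $L^2$ of any such measure. We can therefore approximate $\delta_{j,n}$ by a polynomial $Q(j)$, and then $\tilde F\,Q(|\eta|)$ approximates $F$. Multiplication by $|\eta|$ raises the degree by at most one, so this approximant has finite degree.

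The Hilbert space is separable. Hence there is a nested sequence of finite vectors $\psi$, each of finite degree, whose spans have a dense union. Along this sequence $\av{(\chi^\psi_\alpha)^2}_\alpha$ increases to $\av{\chi_\alpha^2}_\alpha$ for each $\alpha$. Monotone convergence in Eq.~\eqref{eq:proj}, together with Eq.~\eqref{eq:chi}, proves Eq.~\eqref{eq:conv}.

If the system never holds more than $k$ particles, every bounded $F$ has degree $k$, with $u(t,x,\xi)=\sum_{\xi'\subseteq\xi}(-1)^{|\xi\setminus\xi'|}F(t,x,\xi')$. In this case $h_k=\sx$.

\subsection{Thermodynamic limit}

Take disjoint spatial cells, labeled by $i$, with mean particle numbers $\bN_i$. Choose a vector $\psi^{(i)}$ for the marginal state in each cell. Extend it to the whole system so that it vanishes when $x$ is outside the cell and ignores the particles outside the cell. For the combined vector, $\cM_0$ and $\cM_1$ are block diagonal. These blocks, and those of $b$, are $\bN_i/\bN$ times the corresponding quantities of the cell. Consequently,
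\begin{equation}
 h_k\le\sum_i\frac{\bN_i}{\bN}\,h_k^{(i)} .
 \label{eq:cells}
\end{equation}

For a translation-invariant state, pack cubes of side $\ell$ into the cube of side $L$. Equation~\eqref{eq:cells} gives $\limsup_Lh_k(L)\le h_k(\ell)$ for every $\ell$, so that $\lim_Lh_k(L)=\inf_\ell h_k(\ell)$. By Eq.~\eqref{eq:conv}, this limit decreases to $\inf_\ell\sx(\ell)$ as $k\to\infty$. Since $\inf_\ell\sx(\ell)\le\sx(L)\le h_k(L)$, the entropy $\sx(L)$ has the same limit. This proves Eq.~\eqref{eq:thermo}.

\subsection{Rate at equilibrium}

The argument is a version of the area law for mutual information~\cite{Wolf}. Put $\ell=\lfloor k^{1/d}\rfloor\sigma/(2\sqrt d)$, and divide the cube into $\lceil L/\ell\rceil^d$ equal cells. A cube of side $\sigma/(2\sqrt d)$ holds at most one particle, so a cell holds at most $k$. Hence $h_k^{(i)}=\sx^{(i)}$, and Eq.~\eqref{eq:cells} gives
\begin{equation}
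 \bN(h_k-\sx)\le D\Big(P\,\Big\|\prod_iP^{(i)}\Big)\le D(P\|P'),
\end{equation}
where $P^{(i)}$ are the marginals and $P'$ is any state with independent cells.

Let $P'$ be the equilibrium state with the intercell energy $U$ (in units of $k_{\rm B}T$) switched off. Then $D(P\|P')=-\av U+\ln(\Xi'/\Xi)$, where $\Xi$ and $\Xi'$ are the grand partition functions. Only particles within $r_0$ of an internal wall contribute to $U$. This corridor has volume $V_c\le2dr_0L^d/\ell$.

Inserting a particle multiplies a Boltzmann weight by at most $e^B$. The density is thus at most $\zeta e^B$ everywhere, and $-\av U\le B\zeta e^BV_c$. For the same reason $\Xi'\le\exp(\zeta e^BV_c)\,\Xi_0$, where $\Xi_0$ is the partition function with an empty corridor. The latter is common to both models, so $\Xi_0\le\Xi$. Altogether, $D(P\|P')\le(1+B)\zeta e^BV_c$. Using $\lfloor k^{1/d}\rfloor\ge k^{1/d}/2$, we arrive at Eq.~\eqref{eq:rate}.

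\section{Derivation of the bounds for disks}
\label{app_disks}

The idea is to use gaps as coordinates. We bound the Jacobian from below and count the configurations that share the same gaps.

\subsection{The Jacobian}

Consider a straight-line triangulation of a triangle with $N$ interior vertices and $3N$ interior edges. To each interior vertex $n$ and incident edge $e$ assign a unit vector $\ve_{ne}$. We require only that the vectors at each vertex be distinct and have the same cyclic order as the edges. Let $J$ be the $3N\times3N$ matrix whose row $e$ contains $(\ve_{ne},1)$ in the three columns of each interior endpoint $n$, and zeros elsewhere. For the true edge directions, $-J$ is the derivative of the gaps with respect to the centers and radii. We claim that
\begin{equation}
 |\det J|=\sum_O\prod_n\tau(O_n)\ \ge\ \prod_n\tau_n .
 \label{eq:det}
\end{equation}
Here $O$ runs over the ways of assigning each interior edge to one of its interior endpoints so that every vertex $n$ receives a set $O_n$ of three edges. The weight $\tau(O_n)$ is the expression minimized in Eq.~\eqref{eq:tau}, evaluated on those edges.

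Multiply each block $(\ve_{ne},1)$ by an arbitrary $\beta_{ne}>0$. We first show, by Cauchy's sign argument as used in Ref.~\cite{CGT}, that the resulting matrix $J(\beta)$ is nonsingular. Suppose that coefficients $\omega_e$, not all zero, satisfy
\begin{equation}
 \sum_{e\ni n}\omega_e\beta_{ne}\,(\ve_{ne},1)=0
 \label{eq:stress}
\end{equation}
at every interior vertex. Let $H$ be a connected component of the graph formed by the edges with $\omega_e\neq0$, and let $v$ be its number of vertices.

Around each interior vertex of $H$, the sign of $\omega$ changes at least four times. Otherwise some affine function on the plane would have the sign of $\omega_e$ at each $\ve_{ne}$ with $e\in H$, which contradicts Eq.~\eqref{eq:stress}. If $H$ contains two or three corners, add to it the one or three sides joining them. Associate each added side with one of its corners, using a different corner for each side, and give it the sign opposite to that of an original edge at that corner. The total number of sign changes is then at least $4(v-1)$ if $H$ contains at most one corner, $4(v-2)+2$ if it contains two, and $4(v-3)+6$ if it contains three. In all cases it is at least $4v-6$.

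On the other hand, a face of $H$ whose boundary has length $l\ge3$ accounts for at most $2\lfloor l/2\rfloor\le2l-4$ sign changes. By Euler's formula these sum to at most $4v-8$, a contradiction. Thus $\det J(\beta)$ never vanishes, and by continuity it has the same sign for all positive $\beta$.

Now expand the determinant by the column triples of the vertices. The determinant of three rows $(\ve,1)$ is, up to sign, twice the area of a triangle inscribed in the unit circle, which is $\tau$. Hence
\begin{equation}
 \det J(\beta)=\sum_O\pm\prod_n\Big[\tau(O_n)\prod_{e\in O_n}\beta_{ne}\Big],
\end{equation}
and the sum is not empty. Given $O$, set $\beta_{ne}=1$ for $e\in O_n$ and let all other $\beta_{ne}$ tend to zero. Only the term $O$ survives. All terms therefore have the same sign, which proves Eq.~\eqref{eq:det}.

\subsection{The bound from Delaunay gaps}

A labeled plane triangulation and its $3N$ gaps determine the configuration. To see this, we adapt Thurston's uniqueness argument for circle packings~\cite{Thurston}. Suppose that two configurations share these data, and let $u_n=R_n'-R_n$, with $u_n=0$ at the corners. The length of the edge $nm$ then changes by $u_n+u_m$.

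The sides of a face $nml$ can be written uniquely as $y_n+y_m$, $y_m+y_l$, and $y_l+y_n$, with positive $y$. The second configuration has $y_n'=y_n+u_n$. The angle at $n$ satisfies
\begin{equation}
 \sin^2\frac{\theta_n}{2}=\frac{y_my_l}{(y_n+y_m)(y_n+y_l)},
\end{equation}
so it strictly decreases with $y_n$ and strictly increases with $y_m$ and $y_l$.

Suppose that the set $A=\{n:u_n>0\}$ is not empty. In a face with one vertex in $A$, the angle at that vertex decreases. In a face with two, the third angle increases, so the sum of the two decreases. In a face with three, the sum is unchanged. Faces of the first or second kind exist, since the corners are not in $A$. The total angle at the vertices of $A$ therefore decreases, although it equals $2\pi|A|$ in both configurations. Hence $A$ is empty, and by symmetry $u=0$. The edge lengths then agree, and the pinned corners fix the centers face by face.

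By Tutte's enumeration~\cite{Tutte}, the number of triangulations of a fixed triangle with $N$ labeled interior vertices is $N!\,T_N$, where
\begin{equation}
 T_N=\frac{2\,(4N+1)!}{(N+1)!\,(3N+2)!}\le\binom{4N}{N}\le\Big(\frac{256}{27}\Big)^N .
\end{equation}
Define $W(X)=|\det J|\prod_ew(\Delta_e)/(N!\,T_N)$, using the Delaunay triangulation of $X$, which is unique almost everywhere. On the set of configurations with a given triangulation, the change of variables to the gaps is one to one. Hence $\int dX\,W\le1$, and Gibbs' inequality gives $S\le-\av{\ln(N!\,W)}$. Since $\av{\sum_e\ln w(\Delta_e)}=3N\int d\Delta\,w\ln w$, Eq.~\eqref{eq:delaunay} follows from Eq.~\eqref{eq:det}.

\subsection{The bound from pair correlations}

Below, $\Gamma$ denotes positive constants that depend only on $R_+$. For a configuration of hard disks, let $G$ be the graph of pairs with gap at most $1/2$, drawn with straight edges, and let $E$ be its number of edges. Write $r_{nm}=|\vr_n-\vr_m|$.

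First, the drawing is planar, so that $E\le3N$. Otherwise two edges with disjoint endpoints meet, or an edge passes through a third center. There are then two disjoint sets of vertices, each an edge or a single vertex, carrying probability weights $a_n$ and $a'_m$ with the same barycenter. This implies $\sum a_na'_mr_{nm}^2=\Sigma+\Sigma'$, where $\Sigma$ and $\Sigma'$ are the mean squared distances to the barycenter. For an edge $nl$,
\begin{equation}
 \Sigma=a_na_lr_{nl}^2\le a_na_l\big(R_n+R_l+\tfrac12\big)^2\le a_n\big(R_n+\tfrac14\big)^2+a_l\big(R_l+\tfrac14\big)^2 ,
\end{equation}
and for a single vertex $\Sigma=0$. Using $r_{nm}\ge R_n+R_m$, we find that the weighted mean radii obey $2\bar R\bar R'\le(\bar R+\bar R')/2+1/8$. This is impossible for $\bar R,\bar R'\ge1$.

Second, adjacent edges are separated in angle. If $nm$ and $nl$ form an angle $\theta$, and $R_m\ge R_l$, then
\begin{equation}
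 4r_{nm}r_{nl}\sin^2\frac\theta2=r_{ml}^2-(r_{nm}-r_{nl})^2\ge\big(2R_l-\tfrac12\big)\big(2R_m+\tfrac12\big)\ge\frac{15}4 .
\end{equation}
Edges are no longer than $5R_+/2$, so $\theta\ge\theta_0\equiv1/(2R_+)$.

Third, the derivative of the $E$ gaps has an $E\times E$ minor of modulus at least $\Gamma^{-N}$. To see this, enclose $G$ in a triangle and add straight edges until it is triangulated. Let $d_n$ be the resulting degrees of the interior vertices. Since $\sum_nd_n\le6N$, we have $\prod_nd_n\le6^N$. Keep the true directions for the edges of $G$. Assign to the added edges evenly spaced directions between consecutive true ones, or around the whole circle if the vertex has none. The directions at $n$ are then at least $\theta_0/d_n$ apart, and Eq.~\eqref{eq:det} gives
\begin{equation}
 |\det J|\ge\prod_n\frac12\Big(\frac{2\theta_0}{\pi d_n}\Big)^3\ge\Gamma^{-N}.
\end{equation}
Expand $\det J$ along the $E$ rows of $G$. There are at most $8^N$ terms. Every row of $J$ has norm at most $2$, so each complementary minor is at most $8^N$ by Hadamard's inequality. The required minor therefore exists.

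Now let $Z=\int dX\prod_{e\in G}[1+\nu(\Delta_e)]$, the integral running over hard-disk configurations. Gibbs' inequality gives
\begin{equation}
 S\le\ln\frac{Z}{N!}-N\int_0^{1/2}d\Delta\,\nu\ln(1+\nu)\le\ln\frac{Z}{N!}-N\int_0^{1/2}d\Delta\,\nu\ln\nu .
 \label{eq:gibbs}
\end{equation}
Cover the container by at most $4L^2$ unit squares, each of which holds at most one center. We split the domain of $Z$ according to three choices. (a) The squares occupied by the labeled centers can be chosen in at most $(4L^2)^N$ ways. (b) Each disk then has a bounded number of possible neighbors, so there are at most $\Gamma^N$ graphs $G$. (c) The $E$ coordinates of a large minor can be chosen in at most $8^N$ ways.

In each piece, fix the other coordinates, which range over intervals of length at most $R_+$, and change the chosen ones to the gaps. Prescribing the gaps imposes $E$ equations of degree at most two, $r_{nm}^2=(R_n+R_m+\Delta_{nm})^2$, on $E$ unknowns. The solutions in the piece are nondegenerate, so by B\'ezout's theorem there are at most $2^E$ of them. Moreover, $\int_0^{1/2}(1+\nu)\,d\Delta\le7/2$, because $E\le3N$. Each piece thus contributes at most $\Gamma^N7^ER_+^{3N}$, and $Z\le(\Gamma L^2)^N$. With $N!\ge(N/e)^N$, Eq.~\eqref{eq:gibbs} becomes Eq.~\eqref{eq:pair}.

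To see that Eq.~\eqref{eq:jam} is optimal, fix $1<R_0<R_+$ and take $\delta$ small. Place $\lfloor zN/6\rfloor$ disks on a compact patch of a triangular lattice of spacing $2R_0+\delta/2$. Let each center be uniform within $\delta/16$ of its site, and each radius uniform within $\delta/16$ of $R_0$. All nearest-neighbor gaps then lie in $[\delta/4,3\delta/4]$. Put the remaining centers in well-separated unit squares, with uniform radii, and symmetrize the labels. This state fits at a density that depends only on $R_+$. As $N\to\infty$, its mean number of neighbors tends to $z$, and $S/N=(z/6)\,3\ln\delta+O(1)$.

\subsection{Information shared by positions and sizes}

For independent radii, $I=Ns_R-S(R|\vr)$, where $S(R|\vr)$ is the entropy of the labeled radii given the centers. Given the centers, there are at most $\Gamma^N$ possible graphs of gaps below $\delta$. Given also the graph, choose a rooted spanning tree in each cluster. The radius of a root lies in an interval of length at most $R_+$. Every other radius lies in an interval of length $\delta$, fixed by the radius of its parent. Therefore
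\begin{equation}
 S(R|\vr)\le N\ln(\Gamma R_+)+\big(N-\av{N_{\rm cl}}\big)\ln\delta .
\end{equation}
A planar cluster of $v$ disks has at most $3(v-1)$ edges, so $zN/2\le3(N-\av{N_{\rm cl}})$. These two inequalities give Eq.~\eqref{eq:info}.

\end{document}
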